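# Carleson's theorem for basic Fourier series and the spectral theory of the inverse Askey–Wilson operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Carleson maximal inequality for basic Fourier series on a $q$-quadratic grid, with a constant independent of $q\in(0,1)$. For fixed $q$ we show that the basic Fourier series of every integrable function is uniformly equiconvergent with an ordinary sine series. The latter is a special case of a spectral theory for the non-normal right inverses of the Askey–Wilson operator studied by Ismail, Rahman and Zhang. We find the exact completeness defect for every normalizing measure, and we determine for which Askey–Wilson weights the eigenfunction expansions converge.

## 1. Introduction

Throughout, $0<q<1$, $p=q^{1/2}=e^{-h}$, $x=\cos\theta$ and $z=e^{i\theta}$. We use the $q$-series notation of [GR]. Let $\mathcal D_q$ be the Askey–Wilson operator, $H_n(x|q)$ the continuous $q$-Hermite polynomials, and
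$$
D=\frac{1-q}{2q^{1/4}}\mathcal D_q,\qquad u_n=\frac{H_n(x|q)}{(q;q)_n},\qquad E(x,t)=\sum_{n\ge0}p^{n^2/2}t^nu_n(x).
$$
Then $DE=tE$, and $E(x,t)/(qt^2;q^2)_\infty$ is the $q$-exponential of Ismail and Zhang [IZ].

Let $\mu$ be a probability measure on $[-1,1]$. For a polynomial $f$, define the polynomial $T_\mu f$ by
$$
DT_\mu f=f,\qquad \int T_\mu f\,d\mu=0 .
$$
This operator extends to a compact operator on $\mathcal H=L^2((-1,1),\sqrt{1-x^2}\,dx)$. The main examples come from the Askey–Wilson measures
$$
d\mu=\text{const}\cdot\frac{|(z^2;q)_\infty|^2\,d\theta}{\prod_{j=1}^4(a_jz,a_j/z;q)_\infty},\qquad 0\le\theta\le\pi, \tag{1.1}
$$
where the $a_j$ are real or come in conjugate pairs, and $|a_j|<1$. For these measures $L^2(\mu)=\mathcal H$, with equivalent norms. The parameters $p^{\alpha+1/2},p^{\alpha+3/2},-p^{\beta+1/2},-p^{\beta+3/2}$ with $\alpha,\beta>-1/2$ give the continuous $q$-Jacobi measure. In that case $T_\mu$ is a constant multiple of the operator $T_{\alpha,\beta;q}$ of [IRZ].

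The case $\alpha=\beta=0$ gives basic Fourier series. Here the measure is
$$
d\mu_q=Z^{-1}W\,d\theta,\qquad W=\left|\frac{(z^2;q)_\infty}{(pz^2;q)_\infty}\right|^2,\qquad Z=\int_0^\pi W\,d\theta .
$$
Put $\Theta(\omega)=\sum_{j\ge0}\arctan(p^j\omega)$, and define $\omega_n$ by $\Theta(\omega_n)=\pi n$ for $n\in\mathbb Z$. Let $e_n$ be $E(\cdot,i\omega_n)$ normalized in $L^2(\mu_q)$. The partial sums of the basic Fourier series of $f$ are
$$
\mathcal S_nf=\sum_{|j|\le n}\Big(\int f\bar e_j\,d\mu_q\Big)e_j .
$$

### Previous work

Right inverses of $\mathcal D_q$ were introduced in [BI, IZ]. Ismail, Rahman and Zhang [IRZ] characterized the eigenvalues and eigenfunctions of $T_{\alpha,\beta;q}$. They noted that the operator is not normal and that "a spectral theory of such operators is not readily available".

Bustoz and Suslov [BS] proved that $(e_n)$ is an orthonormal basis of $L^2(\mu_q)$, and Ismail [I1] gave another proof. The theory is developed in Suslov's book [S]; see [A] for the associated sampling theory. As far as I know, earlier pointwise results require analyticity of $f$, concern particular functions, or assume that the series converges uniformly. I know of no earlier proof of almost everywhere convergence for $f\in L^2$, even for a single $q$, and of no determination of the completeness defect of $T_{\alpha,\beta;q}$.

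### Results

**Theorem A.** *There is an absolute constant $C$ such that, for all $q\in(0,1)$ and all $f\in L^2(\mu_q)$,*
$$
\Big\|\sup_n|\mathcal S_nf|\Big\|_{L^2(\mu_q)}\le C\|f\|_{L^2(\mu_q)} .
$$

As $q\to1$ we have $e_n\to e^{i\pi nx}$ and $\mu_q\to dx/2$. Theorem A therefore has the classical Carleson–Hunt $L^2$ inequality as a limiting case. The proof uses that inequality.

For $f\in L^1(-1,1)$, let $s_Nf(\theta)$ be the $N$-th partial sum of the ordinary sine series of $f(\cos\theta)\sin\theta$.

**Theorem B.** *For fixed $q$ and every $f\in L^1(-1,1)$,*
$$
\sup_{0\le\theta\le\pi}\big|\sin\theta\,(\mathcal S_nf)(\cos\theta)-s_{2n}f(\theta)\big|\longrightarrow0 .
$$

The classical convergence theory [C, H, P, Z] thus transfers to basic Fourier series:

- The series converges almost everywhere for $f\in L^r(-1,1)$, $r>1$. The recently announced $L\log L$ theorem [O] would transfer in the same way.
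- It diverges almost everywhere for some $f\in L^1$.
- Riemann localization and the Dini and Jordan tests hold in $(-1,1)$.
- It converges in norm for every $f\in L^r(\mu_q)$ when $3/2<r<3$. This follows from Pollard's theorem, since in this range $L^r(\mu_q)\subset L^1(-1,1)$ and $1/\sin\theta\in L^r(\mu_q)$.

We now turn to general $T_\mu$. A *root vector* is an eigenvector or a generalized eigenvector. Put $m_n=\int u_n\,d\mu$ and
$$
K(\mu)=\#\Big\{k\in\mathbb Z_{\ge0}:\ \sum_nq^{-kn}|m_n|^2<\infty\Big\}\in\{0,1,\dots,\infty\}.
$$

**Theorem C.** *For every probability measure $\mu$ on $[-1,1]$, the closed span of the root vectors of $T_\mu$ has codimension exactly $K(\mu)$ in $\mathcal H$. The functional $\ell_k(f)=\int D^kf\,d\mu$ extends continuously to $\mathcal H$ exactly when $k<K(\mu)$. If $K(\mu)<\infty$, the closed span equals $\bigcap_{k<K(\mu)}\ker\ell_k$.*

When $K=K(\mu)<\infty$, we complete the system of root vectors by adjoining the polynomials of degree less than $K$. Let $S(r)$ be the projection that fixes these polynomials and the root vectors with eigenvalues of modulus greater than $1/r$, and annihilates the other root vectors.

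**Theorem D.** *Let $\mu$ be given by (1.1), with $\max|a_j|=q^{\kappa/2}$ and $0<\kappa<\infty$. Then $K(\mu)=\lceil\kappa\rceil$. There are increasing radii $r_N\asymp p^{-N}$, $N\ge N_0$, such that the projections $S_N=S(r_N)$ have increments of bounded rank and satisfy the following.*

1. *If $\kappa\notin\mathbb Z$, the completed system is a Riesz basis with brackets. That is, $S_Nf\to f$ for $f\in\mathcal H$, and*
$$\|f\|^2\asymp\|S_{N_0}f\|^2+\sum_{N\ge N_0}\|(S_{N+1}-S_N)f\|^2 .$$
*Moreover, $S_N$ extends continuously to $L^1(-1,1)$, and $\sin\theta\,S_Nf-s_Nf\to0$ uniformly for every $f\in L^1(-1,1)$.*
2. *If $\kappa\in\mathbb Z$, then $\|S_N\|\ge c\sqrt N$. In particular, the system is not a Riesz basis.*
3. *For the continuous $q$-Jacobi measures, $\kappa=\min(\alpha,\beta)+\frac12$, and the brackets in part 1 are unnecessary.*

Thus the root vectors of $T_{\alpha,\beta;q}$ span the functions of mean zero if and only if $\min(\alpha,\beta)\le\frac12$. They give a Riesz basis of that space if and only if $\min(\alpha,\beta)<\frac12$.

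### Methods

Theorem D uses the contour method of Birkhoff, Tamarkin and Stone. The space of entire functions in Section 3 is a small Fock space. Riesz bases of reproducing kernels in such spaces were characterized by Baranov, Dumont, Hartmann and Kellay [BDHK]. Their criterion is closely related to part 3, but we do not use it.

Theorem A does not follow from Theorem B. For fixed $q$ and large $n$, the $e_n$ resemble a trigonometric system in $\theta$. For fixed $n$ and $q$ near $1$, they resemble a trigonometric system in $x$. The transition involves about $h^{-1}\log(1/h)$ eigenfunctions with nonlinear phases. We treat it with a uniform WKB estimate and three applications of Carleson's theorem at different scales.

## 2. Preliminaries

We use the following standard facts [I2, Ch. 13]. Here $U_n$ is the Chebyshev polynomial of the second kind, and (2.2) consists of two cases of Rogers' connection formula.
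$$
\sum_nu_nv^n=\frac1{(vz,v/z;q)_\infty},\qquad
\frac{(q;q)_\infty}{2\pi}\int_0^\pi u_mu_n|(z^2;q)_\infty|^2d\theta=\frac{\delta_{mn}}{(q;q)_n}, \tag{2.1}
$$
$$
u_n=\sum_{k\le n/2}\frac{q^k(1-q^{n-2k+1})}{(q;q)_k(q;q)_{n-k+1}}U_{n-2k},\qquad
U_n=\sum_{k\le n/2}(-1)^kq^{k(k+1)/2}\frac{(q;q)_{n-k}}{(q;q)_k}u_{n-2k}. \tag{2.2}
$$
Hence $(u_n)$ is a Riesz basis of $\mathcal H$. For fixed $q$, the functions $\sin\theta\,u_n$ and $u_n/(n+1)$ are uniformly bounded. The polynomials $\phi_n=p^{n^2/2}u_n$ satisfy $D\phi_n=\phi_{n-1}$.

The recurrence $(1-q^n)u_n=2xu_{n-1}-u_{n-2}$ gives
$$
E(x,t)=2xp^{1/2}t\,E(x,pt)+(1-qt^2)E(x,qt). \tag{2.3}
$$
At $x=(p^{1/2}+p^{-1/2})/2$, the power series solution of (2.3) with constant term $1$ is $(-t;p)_\infty$. Write $(-i\omega;p)_\infty=M(\omega)e^{i\Theta(\omega)}$, where $M(\omega)^2=(-\omega^2;q)_\infty$. Formulas (3.28)–(3.30) of [BS] then say that $Z=2\pi(1+p)/\Gamma_q(1/2)^2$ and, for real $\omega,\omega'$,
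$$
\int E(x,i\omega)\overline{E(x,i\omega')}\,d\mu_q=(1-p)M(\omega)M(\omega')\frac{\sin(\Theta(\omega)-\Theta(\omega'))}{\omega-\omega'}. \tag{2.4}
$$
In particular $Z\asymp1$ uniformly in $q$. Since $\Theta(\omega/q)-\Theta(\omega)<\pi$, we also have
$$
\omega_{n+1}>\omega_n/q\qquad(n\ge1). \tag{2.5}
$$

For $0<\theta<\pi$, sum the residues of $v^{-n-1}/(vz,v/z;q)_\infty$. This function decays faster than any power on the circles $|v|=q^{-k-1/2}$. With $u_n=0$ for $n<0$, we obtain for all $n\in\mathbb Z$
$$
u_n=\frac{z^n}{(q,z^{-2};q)_\infty}\sum_{k\ge0}\frac{q^{k(k+1+n)}z^{2k}}{(q,qz^2;q)_k}+(z\to1/z). \tag{2.6}
$$
Let $\vartheta(v)=\sum_{n\in\mathbb Z}p^{n^2/2}v^n$. Multiply (2.6) by $p^{n^2/2}t^n$ and sum over $n\in\mathbb Z$. The double sum converges absolutely for $|t|^2>q$, and gives
$$
E(x,t)=\frac{\vartheta(tz)}{(q,z^{-2};q)_\infty}\sum_{k\ge0}\frac{(q/t^2)^k}{(q,qz^2;q)_k}+(z\to1/z). \tag{2.7}
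$$

In Sections 3 and 4, implied constants may depend on $q$ and $\mu$. In Sections 5 and 6 they are independent of $q$.

## 3. Proof of Theorem C

Write $\mu(f)=\int f\,d\mu$ and $T=T_\mu$. Put $g_n=\mu(\phi_n)=p^{n^2/2}m_n$, with $g_n=0$ for $n<0$, and
$$G(t)=\mu(E(\cdot,t))=\sum_n g_nt^n.$$

**Root vectors.** Define $T_0\phi_n=\phi_{n+1}$. Then $T_0u_n=p^{n+1/2}u_{n+1}$, so $T_0$ is trace class and quasinilpotent, and $E(\cdot,t)=(I-tT_0)^{-1}1$. We have $Tf=T_0f-\mu(T_0f)$. The functional $\mu\circ T_0$ is bounded because $m_n=O(n+1)$. Thus $T$ is trace class and injective, and
$$
(I-tT)E(\cdot,t)=G(t),\qquad\det(I-tT)=1+t\mu(T_0E(\cdot,t))=G(t). \tag{3.1}
$$
The eigenvalues of $T$ are therefore the reciprocals of the zeros of $G$, with the same multiplicities. If $t_0$ is a zero of order $m$, differentiating the first identity shows that the linearly independent functions $\partial_t^jE(\cdot,t_0)$, $j<m$, span its root space.

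**Duality.** The map $\ell\mapsto F(t)=\ell(E(\cdot,t))$ identifies the dual of $\mathcal H$ with
$$
\mathcal F=\Big\{\sum_n p^{n^2/2}c_nt^n:\ (c_n)\in\ell^2\Big\}.
$$
The functional $\ell$ annihilates all root vectors if and only if $F/G$ is entire. Integration in polar coordinates gives, for each fixed $R\ge1$,
$$
\sum|c_n|^2\asymp\int_{|t|>R}|F(t)|^2e^{-(\log|t|)^2/h}\,\frac{dA(t)}{|t|^2}. \tag{3.2}
$$
Since $\ell_k(\phi_n)=g_{n-k}$, the functional $\ell_k$ corresponds to $t^kG$. Also $\ell_k(u_n)=p^{k^2/2-nk}m_{n-k}$ for $n\ge k$. Hence $\ell_k$ is bounded, or equivalently $t^kG\in\mathcal F$, exactly when $k<K=K(\mu)$. The codimension is therefore at least $K$.

Now suppose $K<\infty$, and let $0\ne F=GH\in\mathcal F$ with $H$ entire. Both $F$ and $G$ have order zero, so $H$ is a polynomial or has infinitely many zeros. If $H$ is a polynomial, (3.2) gives $\deg H<K$, as required.

Suppose $H$ has infinitely many zeros. Let $t_j$ be the zeros of $G$. By Cauchy–Schwarz, $|F(t)|\lesssim e^{(\log|t|)^2/2h}$ for $|t|\ge1$. Jensen's formula for $F$ then gives, for every $k$,
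$$
\sum_{|t_j|\le r}\log\frac r{|t_j|}\le\frac{\log^2r}{2h}-k\log r+O_k(1).
$$
In particular, the counting function $n(r)$ of the $t_j$ is $O(\log r)$. Since $G(t)=\prod(1-t/t_j)$, on $|t|=r$ we get
$$
\log|G(t)|\le\sum_{|t_j|\le r}\log\frac r{|t_j|}+n(r)\log2+\sum_{|t_j|>r}\frac r{|t_j|}\le\frac{\log^2r}{2h}-(k-C)\log r+O_k(1),
$$
with $C$ independent of $k$. By (3.2), every $t^kG$ lies in $\mathcal F$. This contradicts $K<\infty$. ∎

## 4. Proofs of Theorems D and B

Let $\mu$ be as in Theorem D, and put $\rho=\max|a_j|=p^\kappa$.

### Moments

By (2.6) and the symmetry $z\to1/z$,
$$
m_n=\text{const}\oint_{|z|=1}\frac{z^{n-1}Q_n(z)\,dz}{\prod_j(a_jz,a_j/z;q)_\infty},
$$
where $Q_n$ is holomorphic on $|z|\le1$ and $Q_n(z)=(z^2;q)_\infty+O(q^n)$ uniformly there. Shrink the contour to a circle of radius slightly less than $\rho$. The poles crossed are the $a_j$ of modulus $\rho$, and $(a_j^2;q)_\infty\ne0$. If $d+1$ is their largest multiplicity, then
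$$
m_n=n^d\rho^n\Big(\sum_jC_j\zeta_j^n+o(1)\Big). \tag{4.1}
$$
The sum is nonempty, the $\zeta_j$ are distinct and unimodular, and $C_j\ne0$. Its squared modulus has positive mean value in $n$. Hence $K=\lceil\kappa\rceil$.

### Choice of circles

Put
$$
G_N(v)=N^{-d}p^{N^2/2}v^{-N}G(p^{-N-\kappa}v)=\sum_{l\ge-N}p^{l^2/2}v^l\,\frac{m_{N+l}}{N^d\rho^{N+l}} .
$$
By (4.1), this is a normal family on $\mathbb C\setminus\{0\}$. Every subsequential limit has the form $\sum_jC_j'\vartheta(\zeta_jv)$ with $|C_j'|=|C_j|$, and so is not identically zero.

Each limit therefore has a zero-free circle of radius in $(1,1/p)$. By compactness, there are $c>0$ and $\sigma_N\in(1,1/p)$ such that $|G_N|\ge c$ on $|v|=\sigma_N$ for all large $N$. Set $r_N=p^{-N-\kappa}\sigma_N$. Then $r_N<r_{N+1}<r_N/q$. By Hurwitz's theorem, the number of zeros of $G$ between consecutive circles is bounded.

Write $r_N=p^{-\nu}$, so that $\nu=N+O(1)$. On $|t|=r_N$ we have
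$$
\left|\frac{g_jt^j}{G(t)}\right|\lesssim(1+|j-N|)^d\,p^{(j-\nu+\kappa)^2/2}. \tag{4.2}
$$

### A formula for the projections

For a polynomial $f$, (3.1) and the identity $TDf=f-\mu(f)$ give
$$
(I-tT)^{-1}f=-\sum_{k\ge1}t^{-k}D^kf+\frac{E(\cdot,t)}{G(t)}\sum_{k\ge0}t^{-k}\ell_k(f).
$$
Let $P_N$ be the Riesz projection for the eigenvalues of modulus greater than $1/r_N$, so that
$$I-P_N=\frac1{2\pi i}\oint_{|t|=r_N}(I-tT)^{-1}\frac{dt}t.$$
The matrix $\ell_k(\phi_n)=g_{n-k}$ is unitriangular. Hence there is a bounded projection $Q$ onto the polynomials of degree less than $K$ along $\bigcap_{k<K}\ker\ell_k$, and $S_N=Q+P_N(I-Q)$.

The number $\ell_k((I-Q)f)$ is zero for $k<K$ and equals $\ell_k(f)$ for $k\ge K$. Applying $I-P_N$ to $(I-Q)u_n$, we obtain
$$
(I-S_N)u_n=\sum_{j\le n-K}I_{n,j},\qquad I_{n,j}=\frac{p^{-n^2/2}}{2\pi i}\oint_{|t|=r_N}E(\cdot,t)\frac{g_jt^j}{G(t)}\frac{dt}{t^{n+1}} . \tag{4.3}
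$$
Note that $\sum_{j\ge0}I_{n,j}=u_n$. Let $[u_m]f$ denote the coefficient of $u_m$ in $f$. By (4.2),
$$
|[u_m]I_{n,j}|\lesssim p^{(m-\nu)^2/2}(1+|j-N|)^d\,p^{\{(j-\nu+\kappa)^2-(n-\nu)^2\}/2}. \tag{4.4}
$$

### Part 1

Here $K-1<\kappa<K$. Let $\Sigma_N$ be the projection onto $u_0,\dots,u_N$ along the remaining $u_n$. Then $(S_N-\Sigma_N)u_n$ equals $-\sum_{j\le n-K}I_{n,j}$ for $n\le N$, and $\sum_{j\ge n-K+1}I_{n,j}$ for $n>N$.

In both cases we sum (4.4) over a Gaussian tail, which is bounded by a constant times its endpoint term. At the endpoint, the last factor in (4.4) is comparable to $p^{(K-\kappa)(N-n)}$ in the first case and to $p^{(\kappa-K+1)(n-N)}$ in the second. Hence, for some $\eta\in(0,1)$,
$$
|[u_m](S_N-\Sigma_N)u_n|\lesssim\eta^{|m-N|+|n-N|}. \tag{4.5}
$$

It follows that $S_N\to I$ strongly. The matrix $\sum_N\eta^{|m-N|+|n-N|}$ has bounded row and column sums. By Schur's test, all finite sums $\sum\pm(S_{N+1}-S_N)$ are therefore uniformly bounded. The increments are mutually annihilating projections, so averaging over the signs gives the norm equivalence.

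Next let $\Pi_N$ be the projection onto $U_0,\dots,U_N$ along the remaining $U_n$, so that $\sin\theta\,\Pi_Nf=s_Nf$. By (2.2), $\sin\theta\,(\Sigma_N-\Pi_N)U_n$ vanishes for $n\le N$ and is $O(p^{n-N})$ for $n>N$. Combine this with (2.2) and (4.5). For some $\eta_1<1$ and every polynomial $f=\sum b_nU_n$, we get
$$
\sup_\theta|\sin\theta\,S_Nf-s_Nf|\lesssim\sum_n\eta_1^{|n-N|}|b_n| . \tag{4.6}
$$
The $b_n$ are the sine coefficients of $f(\cos\theta)\sin\theta$, so $|b_n|\le\|f\|_{L^1(-1,1)}$. Thus the finite rank operator $S_N$ and the bound (4.6) extend to $L^1$. The Riemann–Lebesgue lemma shows that the right side of (4.6) tends to zero.

### Part 2

Now $\kappa=K$. For $K\le n\le N$, (4.3) and (4.4) give, for some $\eta<1$,
$$
(I-S_N)u_n=p^{-K^2/2}\frac{m_{n-K}}{\rho^{n-K}}V_N+O(\eta^{N-n}),\qquad V_N=\frac1{2\pi i}\oint_{|t|=r_N}\frac{E(\cdot,t)\,dt}{t^{K+1}G(t)} ,
$$
where the error is measured in $\mathcal H$. For fixed $l\in\mathbb Z$ and large $N$, a change of variable gives
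$$
[u_{N+K+l}]V_N=\frac{N^{-d}p^{(K^2+l^2)/2}}{2\pi i}\oint_{|v|=\sigma_N}\frac{v^{l-1}\,dv}{G_N(v)} .
$$
Hence $\|V_N\|\gtrsim N^{-d}$. Otherwise the reciprocal of some limit of the $G_N$ would have all its Laurent coefficients equal to zero on a zero-free circle.

By (4.1), $\sum_{n\le N-K}|m_n/\rho^n|^2\gtrsim N^{2d+1}$. The error terms define an operator of bounded norm. Restricting $I-S_N$ to the span of $u_K,\dots,u_N$, we conclude that $\|I-S_N\|\ge c\sqrt N-C$. This proves part 2.

### Part 3

If $\alpha\ne\beta$, exactly one parameter has modulus $\rho$, and the limits of $G_N$ are multiples of $\vartheta(\pm v)$. If $\alpha=\beta$, the parameters of modulus $\rho$ are $\pm\rho$ and $m_n=0$ for odd $n$. The limits are then multiples of $\vartheta(v)\pm\vartheta(-v)$. By the triple product identity, all these functions have only simple zeros.

For large $N$, the zeros $t=p^{-N-\kappa}v$ of $G$ in $r_N<|t|<r_{N+1}$ are therefore simple. The corresponding points $v$ are uniformly separated in $1<|v|<1/q$. The coefficient sequences of the eigenfunctions are proportional to $(p^{l^2/2}(v/\rho)^l)_{l\ge-N}$. A Vandermonde determinant shows that these boundedly many vectors are uniformly linearly independent. So the brackets can be removed, and Theorem D is proved. ∎

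### Proof of Theorem B

For $\mu=\mu_q$ we have $\kappa=1/2$ and $K=1$. Taking $\omega'=0$ in (2.4) gives
$$G(t)=(1-p)\frac{(-t;p)_\infty-(t;p)_\infty}{2t}.$$
The two products have different moduli off the imaginary axis. Thus the zeros of $G$ are the points $i\omega_n$, $n\ne0$, and they are simple. Consequently $S_N=\mathcal S_n$ whenever $\omega_n<r_N<\omega_{n+1}$.

By (2.5) and $r_{N+1}<r_N/q$, every large $n$ occurs in this way. Since $\Theta(p^{-\nu})=\pi\nu/2+O(1)$, we have $N=2n+O(1)$. Hence $s_Nf-s_{2n}f\to0$ uniformly by the Riemann–Lebesgue lemma, and part 1 of Theorem D applies. ∎

## 5. Theorem A: tools and high frequencies

From now on all constants are independent of $q$. Since $e_0=1$ and $e_{-n}=\bar e_n$, it suffices to prove, for finitely supported $c=(c_n)_{n\ge1}$,
$$
\Big\|\sup_N\Big|\sum_{n\le N}c_ne_n\Big|\Big\|_{L^2(\mu_q)}\lesssim\|c\|_2. \tag{5.1}
$$
We may treat a bounded number of intervals of indices separately. Put $\nu_n=h^{-1}\log\omega_n$. By (2.5), $\nu_{n+1}-\nu_n>2$.

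### Two forms of Carleson's theorem

If real numbers $\lambda_n$ satisfy $\lambda_{n+1}-\lambda_n\gtrsim1$, and $I$ is an interval with $|I|\lesssim1$, then
$$
\int_I\sup_N\Big|\sum_{n\le N}c_ne^{i\lambda_ny}\Big|^2dy\lesssim\sum|c_n|^2. \tag{5.2}
$$
For integer frequencies this is the Carleson–Hunt theorem [C, H]. The general case is a well-known consequence: rescale so that the gaps are at least $1$, translate $I$ to contain $0$, and expand $e^{i(\lambda_n-\lfloor\lambda_n\rfloor)y}$ in its power series.

**Lemma 1.** *Let $L|I|\gtrsim1$. Let $\Psi_k$ be real functions on the interval $I$ with $|\Psi_k''|\lesssim L^2$ and $\Psi_{k+1}'-\Psi_k'\gtrsim L$. Then, for $g_k\in C^1(I)$,*
$$
\int_I\sup_N\Big|\sum_{k\le N}e^{i\Psi_k}g_k\Big|^2\lesssim\sum_k\int_I\big(|g_k|^2+L^{-2}|g_k'|^2\big).
$$
*By conjugation, the same holds with $-\Psi_k$ in place of $\Psi_k$.*

*Proof.* After subdividing, translating and rescaling, we may assume $L=1$, $|I|\asymp1$ and $0\in I$. Put $\lambda_k=\Psi_k'(0)$. The factor $e^{i(\Psi_k(y)-\lambda_ky)}$ has bounded derivative and can be absorbed into $g_k$. The Sobolev inequality in an auxiliary variable $y'$ gives
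$$
\Big|\sum_{k\le N}e^{i\lambda_ky}g_k(y)\Big|^2\lesssim\int_I\Big(\Big|\sum_{k\le N}e^{i\lambda_ky}g_k(y')\Big|^2+\Big|\sum_{k\le N}e^{i\lambda_ky}g_k'(y')\Big|^2\Big)dy' .
$$
Take the supremum over $N$, integrate in $y$, and apply (5.2) for each $y'$. ∎

### The case $h\ge1$

Here $W\asymp|(z^2;q)_\infty|^2\asymp\sin^2\theta$. Also $\Theta(1)\le(1-p)^{-1}<\pi$, so $\nu_n>0$. By (2.1),
$$
|[u_m]e_n|\lesssim\frac{e^{-h(m-\nu_n)^2/2}}{\max_{j\ge0}e^{-h(j-\nu_n)^2/2}}\lesssim e^{-(m-\nu_n)^2/2}.
$$
By (2.2), it follows that
$$\sin\theta\,e_n=\sum_{l\in\mathbb Z}\gamma_{nl}\sin\big((\lfloor\nu_n\rfloor+l)\theta\big),\qquad|\gamma_{nl}|\lesssim e^{-|l|/2}.$$
Apply (5.2) for each $l$ and sum over $l$. This gives (5.1).

### The case $h\le1$: high frequencies

Assume $h\le1$ for the rest of the paper. Put $\tau=p^{-1/2}\omega$ and $\tau_n=p^{-1/2}\omega_n$, and define
$$
\chi(\tau)=h\omega\Theta'(\omega)=h\sum_{j\ge0}\frac1{2\cosh(\log\omega-jh)}\asymp\min(\tau,1). \tag{5.3}
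$$
By (2.4),
$$
\|E(\cdot,i\omega)\|_{L^2(\mu_q)}^2=(1-p)M(\omega)^2\Theta'(\omega)\asymp M(\omega)^2\chi(\tau)/\tau. \tag{5.4}
$$

We first treat the indices with $\tau_n>1/h$. Let $\tau>1/h$ and $\omega=e^{h\nu}$. Then $(-q/\omega^2;q)_\infty\lesssim1$. The triple product identity gives
$$
(q,-\omega^2,-q/\omega^2;q)_\infty=e^{h(\nu+1/2)^2}\sum_{j\in\mathbb Z}e^{-h(j-\nu-1/2)^2}.
$$
Combining this with (5.4), we get
$$
\|E(\cdot,i\omega)\|_{L^2(\mu_q)}^2\gtrsim\frac{e^{h\nu^2}}{h^{1/2}(q;q)_\infty}.
$$
The triple product identity and Poisson summation also give
$$
|(pz^2;q)_\infty|^2=\frac{\sqrt{\pi/h}}{(q;q)_\infty}\sum_{m\in\mathbb Z}e^{-(\theta-\pi/2+\pi m)^2/h}\ge\frac{\sqrt{\pi/h}}{(q;q)_\infty}e^{-(\theta-\pi/2)^2/h},
$$
$$
\vartheta(i\omega z^{\pm1})=\sqrt{2\pi/h}\;e^{h\nu^2/2}\sum_{m\in\mathbb Z}e^{i\nu\theta_m^\pm-(\theta_m^\pm)^2/2h},\qquad\theta_m^\pm=\frac\pi2\pm\theta+2\pi m .
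$$
On $[0,\pi]$ we have $|\theta_m^\pm|\ge|\theta-\pi/2|$. Since $h\le1$, this gives
$$\exp\Big(-\frac{(\theta_m^\pm)^2-(\theta-\pi/2)^2}{2h}\Big)\lesssim e^{-|m|}.$$
Finally, at $t=i\omega$ the $k$-th term of the series in (2.7) is $(h\tau)^{-2k}$ times a function of $\theta$ that does not depend on $\tau$. That function has modulus at most $(ph^2/(1-q)^2)^k\le(e/4)^k$.

Insert these facts into (2.7). The factors $|(z^2;q)_\infty|$, $(q;q)_\infty$, $e^{h\nu^2/2}$ and the powers of $h$ in the prefactors all cancel. We obtain
$$
\sqrt W\,e_n=\sum_\pm\sum_{m\in\mathbb Z}\sum_{k\ge0}B_{mk}^\pm(\theta)\,\gamma_{nmk}\,e^{\pm i\nu_n\theta},
$$
where $|B_{mk}^\pm|\lesssim e^{-|m|}(e/4)^k$ and the $\gamma_{nmk}$ are uniformly bounded constants. Applying (5.2) to each term proves (5.1) for these indices.

## 6. Theorem A: the transition range

### The weight

We claim that $d\mu_q\lesssim dx$. For $0<\theta<\pi$ put $\Lambda(v)=\log|1-e^{-v}z^2|$. Then
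$$
\log W=\Lambda(0)+\sum_{k\ge0}\big[\Lambda(2kh)-2\Lambda((2k+1)h)+\Lambda((2k+2)h)\big].
$$
Both $|1-z^2|$ and $|1-p^2z^2|$ are at most $2|1-pz^2|$, so the term $k=0$ is at most $2\log2$. Since $|\Lambda''(v)|\le v^{-2}$, the other terms are $O(k^{-2})$. Thus $W\lesssim\sin\theta$, which proves the claim.

It therefore suffices to work in $L^2(dx)$. Since $e_n(-x)=\overline{e_n(x)}$, we may also restrict to $0\le x\le1$.

### A uniform WKB estimate

Suppressing the dependence on $x$, define
$$
a(\tau)=\sqrt{1+\tau^{-2}},\qquad\Delta(\tau)=\sqrt{1+\tau^2(1-x^2)},\qquad d(\tau)=\frac{\Delta(\tau)}\tau,
$$
$$
\psi(\tau)=\arcsin\frac x{a(\tau)},\qquad\Phi(\tau)=\frac1h\int_0^\tau\psi(t)\frac{dt}t .
$$
Then $ae^{i\psi}=d+ix$. With a dot denoting $\tau\partial_\tau$, we have
$$
\frac{\dot a}a=-\frac1{1+\tau^2},\qquad\frac{\dot d}d=-\frac1{\Delta^2},\qquad\dot\psi=\frac{x\tau}{(1+\tau^2)\Delta},\qquad\partial_x\Phi=\frac1h\int_0^\tau\frac{dt}{\Delta(t)} . \tag{6.1}
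$$

**Lemma 2.** *Let $g(\tau)=\tau^{1/2}E(x,i\omega)/M(\omega)$, where $\omega=p^{1/2}\tau$. Uniformly in $h\le1$, $\tau>0$ and $x\in[0,1]$,*
$$
|g-d^{-1/2}e^{i\Phi}|\lesssim h\,d^{-3/2}.
$$

*Proof.* Equation (2.3) becomes
$$
a(\tau e^{h/2})g(\tau e^h)-a(\tau e^{-h/2})g(\tau e^{-h})-2ixg(\tau)=0 .
$$
Substituting $v=d^{-1/2}e^{i\Phi}$ for $g$ leaves the residual $R=v\cdot(k(h)-\overline{k(-h)}-2ix)$, where
$$
k(u)=a(\tau e^{u/2})\Big(\frac{d(\tau)}{d(\tau e^u)}\Big)^{1/2}\exp\Big(i\int_0^1\psi(\tau e^{su})\,ds\Big).
$$
We have $k(0)=d+ix$, and $k'(0)=-ix\dot d/(2d)$ is purely imaginary. The Taylor terms of orders $0$ and $1$ in the residual therefore cancel.

Let $|u|\le1$. If $\tau\le1$, then by (6.1) the first two derivatives of $\log k$ are $O(\tau)$, while $k=O(1/\tau)$. If $\tau\ge1$, these derivatives are $O(\Delta^{-2})$, while $k=O(1)$. In both cases $|k''|\lesssim\Delta^{-2}$. Hence
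$$|R|\lesssim h^2\Delta^{-2}d^{-1/2}.$$

Let $y_j$ and $R_j$ be the values of $g-v$ and $R$ at $\tau e^{jh}$. Let $a_j$ and $d_j$ be the values of $a$ and $d$ at $\tau e^{(j-1/2)h}$. Since $a_j^2=d_j^2+x^2$, we have the identity
$$
\mathcal Q_j:=|a_jy_{j-1}+ixy_j|^2+d_j^2|y_j|^2=|a_jy_j-ixy_{j-1}|^2+d_j^2|y_{j-1}|^2 .
$$
The recurrence reads $a_{j+1}y_{j+1}-ixy_j=a_jy_{j-1}+ixy_j-R_j$, and $d_{j+1}\le d_j$. Therefore
$$\mathcal Q_{j+1}^{1/2}\le\mathcal Q_j^{1/2}+|R_j|.$$
For fixed $h$ we have $g-v=O(\tau^{3/2})$ as $\tau\to0$, so $\mathcal Q_j\to0$ as $j\to-\infty$. Consequently
$$
d(\tau)|y_0|\le\sum_{j<0}|R_j|\lesssim h\int_0^\tau\Delta(t)^{-2}d(t)^{-1/2}\frac{dt}t=2h\,d(\tau)^{-1/2}.\qquad∎
$$

### Reduction to model sums

Choose $k_0$ with $2^{k_0}\le1/h<2^{k_0+1}$. By Section 5, it remains to treat the indices in the sets
$$
\mathcal N_0=\{n\ge1:\tau_n<2\},\qquad\mathcal N_k=\{n:2^k\le\tau_n<2^{k+1}\}\quad(1\le k\le k_0).
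$$
For a given $k$, write
$$
\lambda=2^k,\qquad\xi=\frac\tau\lambda,\qquad\delta=\delta_k=d(\lambda),\qquad s=(\lambda\delta)^{-2},\qquad\varrho=\frac{\Delta(\lambda)}{\Delta(\tau)}=\big(s+\xi^2(1-s)\big)^{-1/2}.
$$
Note that $\max(\lambda^{-1},\sin\theta)\le\delta\le\sqrt2$. The point $(\xi,s)$ lies in $[1,2]\times[0,1]$ if $k\ge1$, and in $[0,2]\times[\frac12,1]$ if $k=0$.

A *symbol* is a fixed smooth function $b(\xi,s)$ on the relevant rectangle. Implied constants may depend on the symbol. For example, $\varrho\asymp1$, and its powers are symbols. We will use the identities
$$
\partial_xb=\frac{2xs}{\delta^2}\partial_sb,\qquad
\partial_x(\delta^{-1/2}b)=\frac x{\delta^2}\,\delta^{-1/2}\tilde b,\qquad
\delta\,\partial_x\big(\Phi(\lambda\xi)-\Phi(\lambda\xi')\big)=\frac1h\int_{\xi'}^\xi\varrho(t,s)\,dt, \tag{6.2}
$$
where $\tilde b=b/2+2s\partial_sb$ is again a symbol.

Extend $\tau_n$ to real $n$ by the equation $\Theta(p^{1/2}\tau_n)=\pi n$. Put $\xi_n=\tau_n/\lambda$ and $\Phi_n=\Phi(\tau_n)$. By (5.3),
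$$
\frac{d\tau_n}{dn}=\frac{\pi h\tau_n}{\chi(\tau_n)},\qquad\frac{d\xi_n}{dn}\asymp h,\qquad\#\mathcal N_k\lesssim\frac1h. \tag{6.3}
$$
Lemma 2 and (5.4) give constants $\gamma_n\asymp1$ such that, for $n\in\mathcal N_k$,
$$
e_n=\gamma_n\delta^{-1/2}\varrho(\xi_n,s)^{1/2}e^{i\Phi_n}+O(h\delta^{-3/2}).
$$
Since $\int_0^1\delta^{-3}dx\lesssim\lambda$, the squared $L^2$ norms of all the errors sum to $O(\sum_{k\le k_0}h2^k)=O(1)$. By Cauchy–Schwarz, the errors contribute $O(\|c\|_2)$ to (5.1).

We discard the errors and absorb $\gamma_n$ into $c_n$. Put $\epsilon_k^2=\sum_{n\in\mathcal N_k}|c_n|^2$ and
$$
V^b_{k,N}=\delta^{-1/2}\sum_{n\in\mathcal N_k,\ n\le N}c_n\,b(\xi_n,s)e^{i\Phi_n},\qquad V_k^b=V^b_{k,\infty}.
$$
Unmarked norms below are in $L^2([0,1],dx)$.

### One dyadic range

**Lemma 3.** *For each symbol $b$ and all $0\le k\le k_0$, we have $\|\sup_N|V^b_{k,N}|\|\lesssim\epsilon_k$.*

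*Proof.* Let $L=\lceil(\lambda/h)^{1/2}\rceil$, so that $\lambda\le L\lesssim1/h$. By (6.3), $\partial_n\Phi_n=Y(\tau_n)$, where $Y=\pi\psi/\chi$. We claim that
$$
|Y|\lesssim1,\qquad\partial_xY\asymp\delta^{-1},\qquad|\partial_n^2\Phi_n|=\pi h|\dot Y|/\chi\lesssim h/\lambda\asymp L^{-2}. \tag{6.4}
$$
The first two bounds follow from (5.3) and $\partial_x\psi=1/d$.

For the third bound, suppose first that $\tau\le1$. Then $\psi/\tau$ and $\chi/\tau$ have bounded $\tau$-derivatives, and $\chi/\tau\asymp1$. Thus $\dot Y=O(\tau)$. Next suppose $1\le\tau\le2/h$. Then $\dot\psi=O(1/\tau)$ by (6.1). Differentiating the sum in (5.3) and comparing it with an integral gives
$$\dot\chi=\frac1{2\cosh\log\omega}+O(h)=O(1/\tau).$$
Thus $\dot Y=O(1/\tau)$, and (6.4) follows.

Split $\mathcal N_k$ into consecutive blocks $B$ of $L$ indices, the last possibly shorter. Let $n_B$ be the first index of $B$.

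*Inside a block.* Suppose that functions $\beta_n(x)$, $n\in B$, satisfy $|\beta_n|\le A$ and $|\beta_{n+1}-\beta_n|\le A/L$. By (6.4),
$$\Phi_n=\Phi_{n_B}+(n-n_B)Y(\tau_{n_B})+w_n,\qquad|w_{n+1}-w_n|\lesssim1/L.$$
For each $x$, the sequence $\beta_ne^{iw_n}$ therefore has supremum and total variation $O(A)$ on $B$. Remove it by Abel summation, change variables from $x$ to $Y(\tau_{n_B})$, and apply (5.2). This gives
$$
\int_0^1\sup_N\Big|\sum_{n\in B,\ n\le N}c_n\beta_ne^{i\Phi_n}\Big|^2\frac{dx}\delta\lesssim A^2\sum_{n\in B}|c_n|^2 . \tag{6.5}
$$
For $\beta_n=b(\xi_n,s)$ we may take $A\lesssim1$. Summing (6.5) over $B$ controls the incomplete block in every partial sum.

*Across blocks.* Use the variable $y$ defined by $dy=dx/\delta$. It ranges over an interval of length at least $2^{-1/2}$. Put
$$
\Psi_B=\Phi_{n_B}-\Phi(\lambda),\qquad g_B=\sum_{n\in B}c_nb(\xi_n,s)e^{i(\Phi_n-\Phi_{n_B})}.
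$$
By (6.2) and (6.3), $\partial_y\Psi_B$ increases by an amount comparable to $L$ from one block to the next. Moreover, $|\partial_y^2\Psi_B|\lesssim(h\delta)^{-1}\lesssim L^2$.

The function $\partial_yg_B$ is a sum of the same form as $g_B$, with amplitudes
$$
\beta_n=\frac{2xs}\delta\,\partial_sb(\xi_n,s)+\frac ih\,b(\xi_n,s)\int_{\xi_{n_B}}^{\xi_n}\varrho(t,s)\,dt .
$$
These satisfy the hypotheses of (6.5) with $A\lesssim L$. Hence
$$\int\big(|g_B|^2+L^{-2}|\partial_yg_B|^2\big)dy\lesssim\sum_{n\in B}|c_n|^2.$$
Lemma 1 now controls the partial sums over complete blocks. ∎

### Summing the dyadic ranges

Let $b=\varrho^{1/2}$ and $f_k=V_k^b$. Summing the squares of the estimates in Lemma 3 controls the incomplete dyadic range in every partial sum. Lemma 3 also controls $f_0$. It remains to prove
$$
\Big\|\sup_{N\le k_0}\Big|\sum_{1\le k\le N}f_k\Big|\Big\|^2\lesssim\sum_k\epsilon_k^2 . \tag{6.6}
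$$
Put $g_k=e^{-i\Phi(2^k)}f_k$, and let primes denote derivatives in $x$. By (6.2),
$$e^{i\Phi(2^k)}\delta_kg_k'=\frac x{\delta_k}V_k^{\tilde b}+\frac ihV_k^{b_1},\qquad b_1(\xi,s)=b(\xi,s)\int_1^\xi\varrho(t,s)\,dt.$$
We have $\delta_k^{-1}\le2^k\le1/h$ and $|\partial_x\Phi(2^k)|\le2^k/h$. Lemma 3 therefore gives
$$
\|g_k\|+h\|\delta_kg_k'\|\lesssim\epsilon_k,\qquad\|f_k'\|\lesssim2^kh^{-1}\epsilon_k . \tag{6.7}
$$
Let $J_k=[1-4^{-k},1]$. We treat $f_k1_{J_k^c}$ and $f_k1_{J_k}$ separately.

*Away from the endpoint.* All the functions $f_k1_{J_k^c}$ vanish on $J_{k_0}$. On $I_j=J_j\setminus J_{j+1}$, where $0\le j<k_0$, only the terms with $k>j$ survive. On $I_j$ we have $\sin\theta\asymp2^{-j}$, and the length of $I_j$ in the variable $\theta$ is comparable to $2^{-j}\ge h$. By (6.1),
$$
\partial_\theta\Phi(2^k)=-\frac1h\operatorname{arsinh}(2^k\sin\theta),\qquad|\partial_\theta^2\Phi(2^k)|\le\frac1{h\sin\theta}\lesssim h^{-2}.
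$$
For $k>j$ we have $2^k\sin\theta\ge1$ on $I_j$. Hence the first derivatives decrease by at least $c/h$ as $k$ increases by one.

Apply Lemma 1 in the variable $\theta$ with $L=1/h$. Since $|\partial_\theta g_k|\le\delta_k|g_k'|$, and $|dx|\asymp2^{-j}d\theta$ on $I_j$, we get
$$
\int_{I_j}\sup_N\Big|\sum_{j<k\le N}f_k\Big|^2dx\lesssim\sum_k\int_{I_j}\big(|g_k|^2+h^2\delta_k^2|g_k'|^2\big)dx .
$$
Sum over $j$ and use (6.7). This proves (6.6) with $f_k1_{J_k^c}$ in place of $f_k$.

*Near the endpoint.* Here the frequencies in $x$ are lacunary, and we use martingales. On $J_k$ we have $s\in[\frac13,1]$ and
$$
\partial_x\Phi(\lambda\xi)=\frac\lambda h\,\zeta(\xi,s),\qquad\zeta(\xi,s)=\int_0^\xi\big(1+t^2(s^{-1}-1)\big)^{-1/2}dt .
$$
The function $b/\zeta$ extends from $[1,2]\times[\frac13,1]$ to a symbol $b_2$. Put $Z_k=\frac h{i\lambda}V_k^{b_2}$. Also put $m(k)=k+k_0$, so that $m(k)\ge2k$ and $2^{m(k)}\asymp\lambda/h$. By (6.2) and Lemma 3, on $J_k$ we have $f_k=Z_k'+R_k$, where
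$$
\|Z_k\|\lesssim2^{-m(k)}\epsilon_k,\qquad\|R_k1_{J_k}\|\lesssim h2^k\epsilon_k,\qquad\|Z_k'1_{J_k}\|\lesssim\epsilon_k. \tag{6.8}
$$

Let $\mathbb E_m$ denote averaging over the dyadic subintervals of $[0,1]$ of length $2^{-m}$, with $\mathbb E_m=0$ for $m<0$. Put
$$F_k=f_k1_{J_k}-\mathbb E_{m(k)}(R_k1_{J_k}).$$
The norms of the subtracted terms sum to $O(\sum_kh2^k\epsilon_k)=O(\|\epsilon\|_2)$. It therefore suffices to prove (6.6) for the $F_k$.

If $m\ge m(k)$, then $J_k$ is a union of dyadic intervals of length $2^{-m}$. Poincaré's inequality and (6.7) give
$$\|F_k-\mathbb E_mF_k\|\lesssim2^{m(k)-m}\epsilon_k.$$

If $0\le m\le m(k)$, then $\mathbb E_mF_k=\mathbb E_m(Z_k'1_{J_k})$. Let $I$ be the intersection of $J_k$ with a dyadic interval of length $2^{-m}$. Its length is either zero or at least $2^{-m(k)}$. In the latter case, the Sobolev inequality gives
$$
\Big|\int_IZ_k'\Big|^2\le4\sup_I|Z_k|^2\lesssim2^{m(k)}\int_I|Z_k|^2+2^{-m(k)}\int_I|Z_k'|^2 .
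$$
Summing over $I$ and using (6.8), we get $\|\mathbb E_mF_k\|^2\lesssim2^{m-m(k)}\epsilon_k^2$.

With $\mathbb D_m=\mathbb E_m-\mathbb E_{m-1}$, these two estimates yield
$$
\|\mathbb D_{m(k)+l}F_k\|\lesssim2^{-|l|/2}\epsilon_k\qquad(l\in\mathbb Z).
$$
For fixed $l$, the sums $\sum_{k\le N}\mathbb D_{m(k)+l}F_k$ form a martingale in $N$. By orthogonality and Doob's inequality, its maximal function has norm $O(2^{-|l|/2}\|\epsilon\|_2)$. Since $F_k=\sum_l\mathbb D_{m(k)+l}F_k$, summing over $l$ proves (6.6). This completes the proof of (5.1), and hence of Theorem A. ∎
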